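# A short proof of the classification of Gorenstein cut polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of Ohsugi's classification of the graphs whose cut algebra is normal and Gorenstein. Averaging the facet equations of a Gorenstein point over signs shows that its degree $d$ satisfies $(k-2)d=4$ for every induced $k$-cycle, and $d=2$ if some edge lies in no triangle. The classification can be read off from these two equations. In a separate supplement we show that a Gorenstein cut algebra is automatically normal.

## 1. The theorem

Let $G=(V,E)$ be a finite simple graph and $K$ a field. A set $S\subseteq V$ *cuts* an edge if it contains exactly one of its ends. Let $\delta(S)\in\{0,1\}^E$ be the indicator vector of the edges cut by $S$. The *cut polytope* is the convex hull of these vectors, and they are its only integer points. Its toric ring $R_G$, the *cut algebra*, is the $K$-algebra of the monoid generated by the vectors $(1,\delta(S))$.

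**Theorem 1** (Ohsugi [O, Theorem 3.4]). *The ring $R_G$ is normal and Gorenstein if and only if $G$ has no $K_5$-minor and one of the following holds:*

- *(i) $G$ is bipartite and has no induced cycle of length at least $6$;*
- *(ii) $G$ is chordal and bridgeless.*

**Earlier work.** Sturmfels and Sullivant [SS] raised the question of which cut algebras are Gorenstein. Nagel and Petrović [NP] treated trees. Ohsugi's is the only proof of Theorem 1 that I know; later papers such as [KR] and [JS] quote the theorem.

Ohsugi's proof rests on the classical theorems of Danilov–Stanley and Barahona–Mahjoub, stated below. Its main step shows that Gorenstein cut polytopes are compressed, by separate constructions for long even cycles, long odd cycles and pentagons. It also quotes five further results:

- the exclusion of $K_5$-minors by normality [SS];
- the description of the cut lattice by parity conditions;
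- Sullivant's classification of compressed cut polytopes [S];
- the special-simplex criterion of Athanasiadis and Ohsugi–Hibi;
- the perfection of chordal graphs.

**What is new.** The proof in Section 3 uses the same two classical theorems, but it quotes none of these five results and no lemma of [O]. One averaging step replaces both the case analysis of cycles and the theory of special simplices. No triangulations or four-colourings are needed.

Section 4, which is not used for Theorem 1, proves the following.

**Theorem 2.** *If $R_G$ is Gorenstein, then it is normal.*

Hence the words "normal and" can be deleted from Theorem 1.

## 2. Setting and the two quoted theorems

If $E=\emptyset$, then $R_G$ is a polynomial ring and both theorems are trivial. Assume from now on that $E\ne\emptyset$.

We apply the invertible linear substitution $y_e=t-2x_e$ to the points $(t,x)\in\mathbb R\times\mathbb R^E$. It turns $(1,\delta(S))$ into
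$$p(S)=(1,y),\qquad y_e=\begin{cases}-1&\text{if $S$ cuts $e$,}\\ +1&\text{otherwise.}\end{cases}$$
Let $M$, $L$ and $C$ be the monoid, the group and the real cone generated by the $p(S)$. Then $R_G\cong K[M]$, and normality of $R_G$ is equivalent to $M=C\cap L$. We call $t$ the *degree* of $(t,y)$.

For $F\subseteq E$, let $\mathbf 1_F$ be the vector of degree $0$ whose $y$-part is the indicator of $F$. For disjoint $X,Y\subseteq V$, let $E(X,Y)$ be the set of edges between $X$ and $Y$. Comparing coordinates gives
$$p(\emptyset)+p(X\cup Y)-p(X)-p(Y)=4\cdot\mathbf 1_{E(X,Y)}.\tag{1}$$
Taking $X$ and $Y$ to be the two ends of an edge $e$ shows that $4\cdot\mathbf 1_{\{e\}}\in L$. Since also $p(\emptyset)=(1,\dots,1)\in L$, we get
$$4(\mathbb Z\times\mathbb Z^E)\subseteq L.\tag{2}$$
In particular $C$ is full-dimensional. The *support form* of a facet of $C$ is the linear form $\sigma$ that vanishes on the facet, is nonnegative on $C$, and satisfies $\sigma(L)=\mathbb Z$.

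**Theorem A** (Danilov–Stanley; see [BR, Lemma 2]). *If $M=C\cap L$, then $K[M]$ is Gorenstein if and only if some $w\in L$ satisfies $\sigma(w)=1$ for every support form $\sigma$.*

This holds for every positive normal affine monoid. The condition is often stated as $\operatorname{int}(C)\cap L=w+M$, and we recall from [BR] why the two versions agree. If every $\sigma(w)$ equals $1$, then $z\in L$ is interior exactly when $z-w\in C$. Conversely, suppose $\operatorname{int}(C)\cap L=w+M$ and fix $\sigma$. Take a point of $L$ with $\sigma=1$, and add a large multiple of a point of $L$ in the relative interior of the facet $\sigma=0$. The result is an interior point with $\sigma=1$, so $0<\sigma(w)\le1$.

**Theorem B** (Barahona–Mahjoub [BM, §3]). *If $G$ has no $K_5$-minor, then the facets of $C$ are given precisely by the nonnegativity of the following forms:*
$$\tfrac12\,(t\pm y_e),\tag{3}$$
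*where $e$ is an edge in no triangle, and*
$$\tfrac14\Big((k-2)\,t-\sum_{e\in Z}\varepsilon_e y_e\Big),\tag{4}$$
*where $Z$ is the edge set of an induced cycle, $k=|Z|$, and $\varepsilon\in\{\pm1\}^Z$ has product $-1$.*

In the original coordinates these are the usual inequalities $0\le x_e\le 1$ and $\sum_{e\in F}x_e-\sum_{e\in Z\setminus F}x_e\le|F|-1$, where $F=\{e:\varepsilon_e=-1\}$.

## 3. Proof of Theorem 1

**Step 1. Normality excludes $K_5$-minors.** Suppose that $V_1,\dots,V_5$ are disjoint, connected, pairwise adjacent vertex sets. Let $z$ be $4$ times the average of $p(S)$ over the $32$ unions $S$ of these sets. Then $z$ has degree $4$, and each $z_e$ is $0$ or $4$. It is $4$ on the edges inside a $V_i$, and $0$ on the edges joining two different $V_i$. By (2), $z\in C\cap L$.

If $R_G$ is normal, then $z=p(S_1)+\dots+p(S_4)$ for some sets $S_j$. Give each vertex $v$ the vector $a_v\in\{\pm1\}^4$ whose $j$-th entry is $-1$ exactly when $v\in S_j$. Then $z_{uv}=\langle a_u,a_v\rangle$ for every edge $uv$. So $a_v$ is constant on each $V_i$, and its five values are pairwise orthogonal. This is impossible in $\mathbb R^4$.

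For both directions of the theorem we may therefore assume that $G$ has no $K_5$-minor, so that Theorem B applies.

**Step 2. The forms (3) and (4) are the support forms.** On the generators, each form (3) takes exactly the values $0$ and $1$.

The restrictions of the generators to a cycle $Z$ are exactly the sign vectors with product $+1$. So the number $j$ of edges $e\in Z$ with $\varepsilon_ey_e=-1$ runs through the odd numbers in $[1,k]$. The value of (4) is
$$\tfrac14\big((k-2)-(k-2j)\big)=\tfrac12(j-1).$$
This is an integer, and it equals $1$ when $j=3$. Thus each of the forms maps $L$ onto $\mathbb Z$. Note also that for $k\le4$ the only values on the generators are $0$ and $1$.

**Step 3. Necessity.** Let $R_G$ be normal and Gorenstein. By Theorem A there is a point $w$, of degree $d$ say, at which all the forms (3) and (4) equal $1$.

Fix an edge or an induced cycle, and average its equations over the allowed signs. Each sign is $+1$ as often as $-1$. (In (4), negating $\varepsilon_e$ together with one other fixed sign preserves the product.) So the $y$-terms cancel, leaving
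$$d=2\ \text{ if some edge lies in no triangle},\qquad (k-2)\,d=4\ \text{ for every induced $k$-cycle}.$$

If $G$ has a triangle, then $d=4$. Hence every edge lies in a triangle and every induced cycle is a triangle. This gives (ii).

If $G$ has no triangle, then $d=2$. Hence every induced cycle has length $4$. A shortest odd cycle would be induced, so $G$ is bipartite. This gives (i).

**Step 4. Sufficiency.** Assume (i) or (ii). All induced cycles then have length at most $4$. By Step 2, every support form takes only the values $0$ and $1$ on the generators.

Write a nonzero $z\in C\cap L$ as a nonnegative real combination of generators, and let $p$ be a generator with positive coefficient. If a support form $\sigma$ has $\sigma(p)=1$, then $\sigma(z)$ is a positive integer. Hence $\sigma(z-p)\ge0$ for every support form, that is, $z-p\in C\cap L$. Induction on the degree gives $z\in M$. So $R_G$ is normal.

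In case (i), let $X$ be one side of a bipartition and put $w=p(\emptyset)+p(X)=(2,\mathbf 0)$. The support forms are (3) and (4) with $k=4$, and all of them equal $1$ at $w$.

In case (ii), put $w=(4,\mathbf 0)$, which lies in $L$ by (2). A shortest cycle through a given edge is induced, so every edge lies in a triangle. The only support forms are therefore (4) with $k=3$, and all of them equal $1$ at $w$.

In both cases $R_G$ is Gorenstein by Theorem A. ∎

**Credits.** For $G=K_5$, the point $z$ of Step 1 is a known witness of non-normality; see [KR, §4]. The subtraction argument in Step 4 is the standard proof that a polytope of lattice width one over every facet is normal; compare [S]. In the original coordinates, the two points $w$ are the interior points $(1,\dots,1)$ and $(2,\dots,2)$ considered in [O]. Koley and Römer [KR, Theorem 5.2] used Theorem 1 to show that they generate the canonical modules. Here that fact comes with the proof.

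## 4. Supplement: proof of Theorem 2

I have not seen Theorem 2 stated before. For $K_5$-minor-free graphs it can be deduced from the very ampleness theorem in [LM], which depends on the four colour theorem. In [SS] it is asserted, starting from a computation for $K_5$, that Cohen–Macaulayness excludes $K_5$-minors. The proof below uses neither statement, and it does not use Theorem B.

Put
$$N=C\cap L,\qquad N^\circ=\operatorname{int}(C)\cap L,\qquad I=\{z\in M: z+N\subseteq M\}.$$
We must show that $0\in I$. For $A\subseteq L$, write $K[A]$ for the span of the corresponding monomials. We use three standard facts [BH, §§3.6, 6.1, 6.3].

- The normalization $K[N]$ is finite over $K[M]$. Thus $N$ is a finite union of translates $n_i+M$.
- The ring $K[N]$ is Cohen–Macaulay (Hochster), with canonical module $K[N^\circ]$ (Danilov–Stanley).
- If $R\subseteq R'$ is a finite extension of positively graded Cohen–Macaulay $K$-algebras and $R$ is Gorenstein, then $\operatorname{Hom}_R(R',R)$ is the graded canonical module of $R'$, up to a shift.

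**Lemma.** *There are a point $z\in I$ and a nonzero linear form $\sigma$, nonnegative on $C$, such that $\sigma(z)=0$.*

*Proof.* If $G$ has a triangle $abc$, let $\sigma=\frac14(t+y_{ab}-y_{ac}-y_{bc})$. Otherwise choose an edge $ac$, put $b=a$, and let $\sigma=\frac12(t-y_{ac})$. In both cases $\sigma(p(S))$ is $1$ if $S$ separates $c$ from both $a$ and $b$, and is $0$ otherwise. Let $M_0$ and $L_0$ be the monoid and the group generated by the $p(S)$ with $\sigma(p(S))=0$.

We claim that $4\cdot\mathbf 1_{\{cu\}}\in L_0$ for every edge $cu$ with $u\notin\{a,b\}$. By (1) with $X=\{a,c\}$ and $Y=\{u\}$, we have $4\cdot\mathbf 1_{E(\{a,c\},\{u\})}\in L_0$. If $au\notin E$, this is the claim. If $au\in E$, then $G$ has a triangle, so $b\neq a$. Then (1) with $X=\{a\}$ and $Y=\{u\}$ gives $4\cdot\mathbf 1_{\{au\}}\in L_0$, and the claim follows by subtraction.

Every generator with $\sigma=1$ has the form $p(U\cup\{c\})$ with $U\cap\{a,b,c\}=\emptyset$. By (1) and the claim,
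$$p(U\cup\{c\})-p(\{c\})=p(U)-p(\emptyset)+4\cdot\mathbf 1_{E(\{c\},U)}\in L_0.$$
Hence $L=\mathbb Z\,p(\{c\})+L_0$, and we can write
$$n_i=\sigma(n_i)\,p(\{c\})+m_i-m_i'\qquad\text{with } m_i,m_i'\in M_0.$$
Since $\sigma(n_i)\ge0$, we have $n_i+m_i'\in M$. Therefore $z=\sum_i m_i'$ lies in $I$, and $\sigma(z)=0$. ∎

*Proof of Theorem 2.* Suppose that $K[M]$ is Gorenstein. The module $\operatorname{Hom}_{K[M]}(K[N],K[M])$ is the conductor ideal $K[I]$. So $K[I]\cong K[N^\circ]$ as $K[N]$-modules.

An isomorphism between nonzero ideals of a domain is multiplication by an element $q$ of the fraction field. Both ideals generate the unit ideal of the Laurent polynomial ring $K[L]$. So $q$ is a unit of $K[L]$, that is, a scalar multiple of a monomial. Therefore
$$N^\circ=w+I\quad\text{for some } w\in L.$$
This $w$ is unique, because a nonempty subset of the pointed cone $C$ is not mapped onto itself by any nonzero translation.

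For $v\in V$, consider the linear map that negates $y_e$ on all edges at $v$. This is the *switching* of [BM]. It sends $p(S)$ to $p(S\triangle\{v\})$, so it preserves $M$, $N^\circ$ and $I$. By uniqueness it fixes $w$. As $v$ is arbitrary, $w=(d,\mathbf 0)$ for some integer $d$.

The point $(1,\mathbf 0)$ is the average of all the $p(S)$, so it is interior to $C$. With $z$ and $\sigma$ as in the Lemma, $w+z$ is also interior. Hence
$$d\cdot\sigma(1,\mathbf 0)=\sigma(w)=\sigma(w+z)>0,$$
and so $d>0$. It follows that $w\in N^\circ=w+I$. Thus $0\in I$ and $M=N$. ∎
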